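\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\ap}{\alpha}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Products of maximal tori]{Unitary matrices and products of maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
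Let $D\subset U_n$ be the diagonal torus and let $W_0,\dots,W_{n-1}$ be fixed unitary matrices. The set
$DW_{n-1}D\cdots DW_0D$ has $n+1$ diagonal factors, the least number for which a count of parameters
allows it to be all of $U_n$. In linear optics, equality has been conjectured for the Fourier matrix and
other dense matrices. We disprove this for every $n\ge3$ and for all $W_i$ without zero entries: the
product misses almost every element of $U_1\times U_{n-1}$. We also show that a compact simple group with
Coxeter number $h$ is an alternating product of $h+2$ copies of two maximal tori. At least $h+1$ tori are
always needed. This bound is attained for $G_2$, $E_8$, $SO_{2^k}$ and $SO_{2^k-1}$, but not for $SU_3$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $U_n$ be the unitary group and $D$ its subgroup of diagonal matrices. A matrix is called {\it dense\/}
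if none of its entries is zero. The basic example is the Fourier matrix
$F=n^{-1/2}(\omega^{ab})_{a,b\in\BZ/n}$, where $\omega=e^{2\pi i/n}$. Given $W_0,\dots,W_{m-2}\in U_n$, one
may ask whether
\begin{equation}\label{eq:question}
   U_n=D\,W_{m-2}\,D\cdots D\,W_1\,D\,W_0\,D \qquad (m \text{ diagonal factors}).
\end{equation}
Equivalently, one asks whether $U_n$ is the product of $m$ prescribed maximal tori. In optics, the
right-hand side is the set of transformations realised by an interferometer with $m$ programmable phase
masks separated by fixed mixers $W_i$, and the device is called {\it universal\/} if \eqref{eq:question}
holds. The product has dimension at most $m(n-1)+1$. Hence universality requires $m\ge n+1$.

If all $W_i$ equal a fixed dense matrix, then \eqref{eq:question} holds for large $m$. This goes back to
Borevich and Krupetskii~\cite{BK}. For $W_i=F$ and $n$ even, L\'opez Pastor, Lundeen and
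Marquardt~\cite{LLM} gave a factorisation with $m=6n+1$, and Girouard and Quesada~\cite{GQ} reduced this to
$2n+5$. The analogous problem for arbitrary complex matrices is studied in~\cite{HP}. On the basis of
numerical experiments, it has been proposed that $m=n+1$ already suffices for mixers of Fourier type, for
random mixers, and more generally for sufficiently dense ones; see~\cite{Say,MM,ZMM}. We refer to this as
the {\it $(n+1)$-conjecture}. For $n=2$ and $W_i=F$ it is true, being the parametrisation by Euler angles.
As far as we know, no lower bound beyond $n+1$ was available for the Fourier matrix.

We prove that the $(n+1)$-conjecture fails for every $n\ge 3$ and {\bf every} choice of dense mixers. More
precisely, if $\cP$ denotes the product in \eqref{eq:question} with $m=n+1$, then
\[
   \dim\bigl(\cP\cap(U_1\times U_{n-1})\bigr)\le (n-1)^2=\dim(U_1\times U_{n-1})-1 .
\]
Thus such a device cannot let one mode pass through while applying a general unitary transformation to the
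others. Since $\cP$ is compact, a non-empty open subset of $U_n$ is missed.

The group $D\times D$ acts on $\cP$, and its stabilisers jump along $U_1\times U_{n-1}$. One parameter is
therefore lost on this subgroup. It can be recovered only if a certain fibre of a map
$(S^1)^{(n-1)^2}\to\BC\BP^{n-1}$ has excess dimension. We rule this out by showing that a subset of
$\BC\BP^{n-1}$ cannot be nearly stable under both $D$ and $W^{-1}DW$, unless one of these tori spreads it
over an open set.

The same question makes sense for a compact connected simple group $K$. Let $\ell(K)$ be the least number
of maximal tori whose product is $K$, and let $h$ be the Coxeter number. We show that
\[
     h+1\le \ell(K)\le h+2 ,
\]
and that the upper bound is reached by alternating two tori. For $SU_n$, where $h=n$, the upper bound is in
essence due to Bell and Walmsley~\cite{BW}, whose mixers are sparse. Both values occur: $\ell(K)=h+1$ for
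$G_2$, $E_8$ and two orthogonal series, whereas $\ell(SU_3)=5$. For $n\ge4$, we do not decide whether mixers
with zero entries can give $m=n+1$.

Section~\ref{sect:prelim} collects the tools. In Section~\ref{sect:orbits}, we study how a single dense
matrix moves $D$-orbits, and the main theorem is derived in Section~\ref{sect:main}. Arbitrary compact simple
groups are treated in Section~\ref{sect:simple}. Section~\ref{sect:compl} deals with $SU_3$ and with tori in
general position.

\noindent
\underline{Main notation}.
\begin{itemize}
\item[--] $\BP=\BC\BP^{n-1}$, and $e_1,\dots,e_n$ is the standard basis of $\BC^n$;
\item[--] $\supp(x)$ is the set of indices of the non-zero coordinates of $x$;
\item[--] $D_1=\{d\in D\mid d_{11}=1\}$, a torus of dimension $n-1$ with the same orbits in $\BP$ as $D$;
\item[--] $w_{ba}$ is the entry of $W$ in row $b$ and column $a$.
\end{itemize}
Dimensions are real, unless the subscript $\BC$ is used.

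\section{Moment maps, real tori, and tropical varieties}\label{sect:prelim}

\noindent
All subsets of $\BP$ and $U_n$ that occur below are semialgebraic. We use stratifications of such sets into
manifolds and the theorem on dimensions of fibres, see~\cite[Ch.\,2,\,9]{BCR}.

\subsection{Products of tori}\label{subs:prod}
Let $T$ be a maximal torus of a compact connected group $K$. If $T_i=g_iTg_i^{-1}$ and
$w_i=g_i^{-1}g_{i+1}$, then
\[
    T_1T_2\cdots T_m=g_1\,(Tw_1Tw_2\cdots w_{m-1}T)\,g_m^{-1}.
\]
This explains the equivalence of the two forms of \eqref{eq:question}. Every maximal torus contains the
centre, so $\ell(K)$ depends only on the Lie algebra of $K$.

\subsection{The moment map}
Set $\mu(x)=\|x\|^{-2}(|x_1|^2,\dots,|x_n|^2)$ for $x\in\BP$. The fibres of $\mu$ are the $D$-orbits, and
$\dim Dx=|\supp(x)|-1$. We say that $x$ has {\it full support\/} if $|\supp(x)|=n$. In that case $D_1$ acts
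freely on $Dx$. If all points of a non-empty set $S\subset\BP$ have the same support, of cardinality $m$, then
\begin{equation}\label{eq:sat}
      \dim DS=\dim\mu(S)+m-1 .
\end{equation}

\subsection{Complexified orbits}\label{subs:complex}
Fix $\rho_1,\dots,\rho_m>0$. The compact torus $\{|z_a|^2=\rho_a\}\subset(\BC^\times)^m$ is the set of real
points for the real structure $z_a\mapsto \rho_a/\ov{z_a}$. It is Zariski dense, and its intersection with a
closed subvariety $Y$ has dimension at most $\dim_\BC Y$. For $W\in U_n$, define the Laurent polynomials
\[
    \lambda_b=\sum_{a=1}^m w_{ba}z_a,\qquad \lambda_b^*=\sum_{a=1}^m \ov{w_{ba}}\,\rho_a z_a^{-1}
    \qquad (1\le b\le n).
\]
On the compact torus, $\lambda_b^*=\ov{\lambda_b}$. Hence $\mu(Wz)$ is a constant multiple of
$(\lambda_1\lambda_1^*,\dots,\lambda_n\lambda_n^*)$ there.

\subsection{Tropical varieties}
Let $\val$ be the valuation of the field of complex Puiseux series.

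\begin{thm}[{\cite{BG}, \cite[Ch.\,3]{MS}}]\label{thm:BG}
Let $Y\subset(\BC^\times)^n$ be a non-empty closed subvariety. Consider the vectors
$(\val\, z_1,\dots,\val\, z_n)$, where $z$ runs over the points of $Y$ with coordinates in the field of
Puiseux series. The closure of this set in $\BR^n$ is the support of a fan of dimension $\dim_\BC Y$.
\end{thm}

\section{Torus orbits under a dense unitary matrix}\label{sect:orbits}

\noindent
In this section, $n\ge3$ and $W\in U_n$ is dense. Note that $W^{-1}$ is dense as well.

\begin{lm}\label{lm:rank}
Let $x\in\BP$ and $m=|\supp(x)|$. For all $p$ in a dense open subset of $Dx$, the point $Wp$ has full support
and the restriction of $\mu\circ W$ to $Dx$ has rank $m-1$ at $p$.
\end{lm}
\begin{proof}
We may assume that $\supp(x)=\{1,\dots,m\}$. Use the notation of Section~\ref{subs:complex}, with
$z_1=\rho_1=1$. Each $\lambda_b$ is a non-zero polynomial, which gives the first assertion.

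For the second one, let $m\ge 2$. It suffices to show that the Jacobian matrix of the functions
$f_b=\lambda_b\lambda_b^*$ with respect to $z_2,\dots,z_m$ has rank $m-1$ at some point of
$(\BC^\times)^{m-1}$. Fix $z_2,\dots,z_{m-1}$ and let $z_m\to0$. Then
\[
   z_m\frac{\partial f_b}{\partial z_a}\to \rho_m\ov{w_{bm}}\;w_{ba}\quad(1<a<m),\qquad
   -z_m^2\frac{\partial f_b}{\partial z_m}\to \rho_m\ov{w_{bm}}\sum_{a<m}w_{ba}z_a .
\]
Divide the $b$-th row by $\rho_m\ov{w_{bm}}\ne 0$. The columns of the limit matrix become
$We_2,\dots,We_{m-1}$ and $W(e_1+\sum_{1<a<m}z_ae_a)$. They are linearly independent.
\end{proof}

The proof of the next lemma uses an idea that also appears in Haagerup's work on cyclic $p$-roots~\cite{Ha}:
a solution that escapes to infinity forces cancellations among its leading terms.

\begin{lm}\label{lm:codim2}
Suppose that $x\in\BP$ has full support. Then the following sets have dimension at most $n-3$:
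\begin{itemize}
\item[\sf (i)] every fibre of $\mu\circ W$ on $Dx$;
\item[\sf (ii)] the set of $p\in Dx$ such that $Wp$ does not have full support.
\end{itemize}
\end{lm}
\begin{proof}
Take $m=n$ and $\rho_a=|x_a|^2$ in Section~\ref{subs:complex}. In case {\sf (i)}, let
$Y\subset(\BC^\times)^n$ be given by $\lambda_b\lambda_b^*=c_b$ for all $b$, where the $c_b$ are constants. In
case {\sf (ii)}, let it be given by $\lambda_b=\lambda_b^*=0$ for one index $b$. Since $Y$ is stable under
scalars, it is enough to prove that $\dim_\BC Y\le n-2$.

Let $z$ be a point of $Y$ over the field of Puiseux series, and let $v$ be its vector of valuations. Assume
that $\min v<\max v$. We claim that both extreme values are attained at least twice. In case {\sf (ii)} this
is clear, because all coefficients of $\lambda_b$ and $\lambda_b^*$ are non-zero.

In case {\sf (i)}, suppose that the minimum is attained only once. As $W$ is dense,
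$\val\,\lambda_b(z)=\min v$ for {\bf all} $b$. As $\ov W$ is invertible, $\val\,\lambda_b^*(z)=-\max v$ for
{\bf some} $b$. For this index, $\val\,c_b=\min v-\max v<0$, which is absurd. Interchanging $\lambda$ and
$\lambda^*$ handles the maximum.

Thus $v$ either lies on the line $\BR(1,\dots,1)$, or satisfies $v_a=v_{a'}$ and $v_c=v_{c'}$ for four distinct
indices. All these subspaces of $\BR^n$ have dimension at most $n-2$. Now apply Theorem~\ref{thm:BG}.
\end{proof}

\begin{prop}\label{prop:expand}
Let $S\subset\BP$ be a non-empty connected semialgebraic set on which $\supp(p)$ and $\supp(Wp)$ are constant.
Set
\[
   A=DS,\quad B=DWS,\quad \ap=\dim A-\dim S,\quad \beta=\dim B-\dim S ,
\]
and suppose that both $A$ and $B$ have dimension less than $2n-2$. Then
\begin{itemize}
\item[\sf (i)] $\ap+\beta\ge2$;
\item[\sf (ii)] $\ap+\beta\ge3$, if $n\ge4$ and $A$ is the orbit of a point with full support.
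\end{itemize}
\end{prop}
\begin{proof}
Let $m=|\supp(p)|$ and $m'=|\supp(Wp)|$ for $p\in S$. Clearly, $\ap,\beta\ge 0$.

Suppose that $\ap=0$. By \eqref{eq:sat}, some fibre of $\mu|_S$ has dimension $m-1$, i.e., $S$ contains a
non-empty open subset of a $D$-orbit. Lemma~\ref{lm:rank} and \eqref{eq:sat} then give
\begin{equation}\label{eq:ap0}
    m'=n,\qquad \dim\mu(WS)\ge m-1,\qquad \dim B\ge m+n-2 .
\end{equation}
Since $\dim B<2n-2$, we also have $m<n$.

{\sf (i)} The hypotheses are symmetric under $(S,W)\mapsto(WS,W^{-1})$. So it suffices to exclude the case
$\ap=0$, $\beta\le1$. Here $\dim S\le 2m-2$, and \eqref{eq:ap0} forces $m=n-1$ and $\dim S=2n-4$. Hence $S$
contains an open subset of a coordinate hyperplane. Therefore $WS$ contains an open subset of a hyperplane
$H=\{\sum_b c_bq_b=0\}$ with all $c_b\ne0$. Since $n\ge3$, this open subset has a point $q$ such that the numbers
$c_bq_b$ span $\BC$ over $\BR$. The orbit $Dq$ is transversal to $H$ at $q$. Thus $\dim B=2n-2$, a contradiction.

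{\sf (ii)} Now $m=n$, hence $\ap\ge1$. If $\beta=0$, then \eqref{eq:ap0} applied to $(WS,W^{-1})$ yields
$m'-1\le\dim\mu(S)=0$. In that case $S$ is a point and $\ap=n-1\ge3$.

It remains to exclude $\ap=\beta=1$, i.e., $\dim S=n-2$ and $\dim B=n-1$. By Lemma~\ref{lm:codim2}{\sf (ii)}, we
have $m'=n$. Then \eqref{eq:sat} shows that the connected set $\mu(WS)$ is a point. This contradicts
Lemma~\ref{lm:codim2}{\sf (i)}.
\end{proof}

\section{Products with $n+1$ diagonal factors}\label{sect:main}

\begin{thm}\label{thm:fibre}
Let $n\ge3$ and $k=n-2$. Suppose that $W_1,\dots,W_k\in U_n$ are dense and that $x,y\in\BP$ have full support.
Then the set
\[
    Z=\{(d_0,\dots,d_k)\in D_1^{\,k+1}\mid d_kW_kd_{k-1}\cdots d_1W_1d_0\,x=y\}
\]
has dimension at most $(n-1)(n-3)$, i.e., its codimension is at least $\dim\BP=2n-2$.
\end{thm}
\begin{proof}
If $n=3$, then $Z$ is in bijection with $\{p\in Dx\mid W_1p\in Dy\}$, which is finite by
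Lemma~\ref{lm:codim2}{\sf (i)}. Assume that $n\ge4$ and $Z\ne\varnothing$. We first bound $\codim Z$ in terms of
the intermediate positions of $x$, and then apply Proposition~\ref{prop:expand} to each $W_i$.

1) Define maps $p_i,q_i: Z\to\BP$ by
\[
    q_0=x,\qquad p_{i+1}=d_iq_i\quad(0\le i\le k),\qquad q_i=W_ip_i\quad(1\le i\le k).
\]
Then $p_{k+1}=y$ and $\mu\circ p_{i+1}=\mu\circ q_i$. Choose a connected semialgebraic manifold $Z'\subset Z$
with $\dim Z'=\dim Z$ on which the supports of all $q_i$ are constant and all maps $p_i$ and $\mu\circ p_i$ have
constant rank. Put
\[
    S_i=p_i(Z'),\qquad A_i=D\,q_i(Z')=DS_{i+1}.
\]
Write $s_i=\dim S_i$, $a_i=\dim A_i$, $r_i=\dim\mu(A_i)$ and $m_i=|\supp(q_i)|$. By \eqref{eq:sat},
$a_i=r_i+m_i-1$. As $A_0=Dx$ and $A_k=Dy$, we have $a_0=a_k=n-1$ and $r_0=r_k=0$.

Let $V_0$ be the tangent space of $Z'$ at some point. For $1\le i\le k$, let $V_i\subset V_0$ be the common kernel
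of the differentials of $p_1,\dots,p_i$. The maps $p_i$ and $\mu\circ p_i$ have ranks $s_i$ and $r_{i-1}$, and the
differential of $\mu\circ p_i=\mu\circ q_{i-1}$ vanishes on $V_{i-1}$. Therefore
\[
     \dim V_{i-1}/V_i\le s_i-r_{i-1}.
\]
The differentials of all $q_i$ and $p_{i+1}$ $(0\le i\le k)$ vanish on $V_k$. So the $i$-th component of a vector
in $V_k$ is tangent to a coset of the stabiliser of $q_i$ in $D_1$, which has dimension $n-m_i$. Adding up, we get
\[
   \dim Z\le\sum_{i=1}^k(s_i-r_{i-1})+\sum_{i=0}^k(n-m_i)
         =(k+1)(n-1)+\sum_{i=1}^k s_i-\sum_{i=0}^k a_i .
\]
Set $\ap_i=a_{i-1}-s_i\ge0$ and $\beta_i=a_i-s_i\ge0$ for $1\le i\le k$. For each $j\in\{0,\dots,k\}$, the last
inequality can be written as
\begin{equation}\label{eq:codim}
    \codim Z\ge a_j+\sum_{i\le j}\ap_i+\sum_{i>j}\beta_i .
\end{equation}

2) If $a_j=2n-2$ for some $j$, then \eqref{eq:codim} proves the theorem. Otherwise,
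Proposition~\ref{prop:expand} applies to every pair $(S_i,W_i)$, with $A=A_{i-1}$ and $B=A_i$. It gives
$\ap_i+\beta_i\ge2$ for all $i$, and $\ap_1+\beta_1\ge3$. Since $a_0=a_k$, we have $\sum\ap_i=\sum\beta_i$. Hence
$2\sum\beta_i\ge2k+1$, that is, $\sum\beta_i\ge k+1=n-1$. Now \eqref{eq:codim} with $j=0$ gives
$\codim Z\ge 2n-2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge3$, let $W_0,\dots,W_{n-1}\in U_n$ be dense, and put $\cP=DW_{n-1}D\cdots DW_0D$. For the
block-diagonal subgroup $L=U_1\times U_{n-1}$, we have
\[
      \dim(\cP\cap L)\le\dim L-1 .
\]
In particular, $U_n\setminus\cP$ is a non-empty open set.
\end{thm}
\begin{proof}
The subgroup $L$ is the stabiliser of $[e_1]\in\BP$, and it contains $D$. The points $x=[W_0e_1]$ and
$y=[W_{n-1}^{-1}e_1]$ have full support. Let $Z$ be the corresponding set of Theorem~\ref{thm:fibre}, and let
\[
    M=\{W_{n-1}d_{n-2}W_{n-2}\cdots W_1d_0W_0\mid (d_0,\dots,d_{n-2})\in Z\}\subset L .
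\]
Then $\cP\cap L=DMD$. The centre $C$ of $L$ is a two-dimensional subtorus of $D$. Write $D=CD'$, where $D'$ is a
torus of dimension $n-2$. Since $C$ commutes with $M$, we have $DMD=DMD'$. Consequently,
\[
   \dim(\cP\cap L)\le n+(n-1)(n-3)+(n-2)=(n-1)^2=\dim L-1 .
\]
The last assertion follows because $\cP$ is compact.
\end{proof}

\begin{cl}\label{cor:fourier}
If $n\ge3$, then every universal product \eqref{eq:question} with dense mixers has at least $n+2$ diagonal
factors. In particular, this holds for the Fourier matrix and for all normalised complex Hadamard matrices.
Likewise, some unitary matrices are not products of $n+1$ unitary matrices that are each diagonal or circulant.
\end{cl}
\begin{proof}
Fewer than $n+1$ factors are excluded by dimension, and $n+1$ factors by Theorem~\ref{thm:main}. For the last
claim, the unitary circulant matrices form the torus $D^F=FDF^{-1}$. By Section~\ref{subs:prod}, each of the two
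alternating products $DD^FD\cdots$ and $D^FDD^F\cdots$ of length $n+1$ is a translate of a set $\cP$, and so
neither of them is $U_n$. Here the order in which the two kinds of factors alternate is fixed in advance.
\end{proof}

\begin{rmk}
Permuting rows or columns preserves density. Hence, for all $i$ and $j$, the set $\cP$ misses almost every
unitary matrix that takes $\BC e_j$ to $\BC e_i$. We obtain no estimate for the Haar measure of
$U_n\setminus\cP$, so there is no conflict with experiments on random targets.
\end{rmk}

\begin{ex}
The obstruction is not a drop in the dimension of $\cP$. Let $n$ be an odd prime and
$Q=\mathrm{diag}(\omega^{a^2/2})$, where $1/2$ is taken modulo $n$. The columns of the matrices
$I,F,QF,\dots,Q^{n-1}F$ form $n+1$ mutually unbiased bases~\cite{WF}. The traceless parts of the Lie algebras of
the corresponding tori are therefore pairwise orthogonal, and they span $\mathfrak{su}_n$. A Gauss sum shows that
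$F^{-1}QF\in DFD$. By Section~\ref{subs:prod}, the set $\cP=(DF)^nD$ has non-empty interior. By
Theorem~\ref{thm:main}, it is nevertheless a proper subset of $U_n$.
\end{ex}

\section{Products of tori in the compact simple groups}\label{sect:simple}

\noindent
Let $K$ be a compact connected simple group of rank $r$ with Coxeter number $h$. Since $\dim K=r(h+1)$, we have
$\ell(K)\ge h+1$. For $U_n$, the first step of the next proof gives the rectangular mesh of Clements et
al.~\cite{Cl}. The second step is the absorption of intermediate phases found by Bell and Walmsley~\cite{BW}.

\begin{thm}\label{thm:h+2}
There are maximal tori $T_+,T_-\subset K$ such that $K=T_-T_+T_-\cdots$ with $h+2$ factors.
\end{thm}
\begin{proof}
Fix a maximal torus $T\subset K$ and a Borel subgroup $B\supset T$ of the complexification $G$ of $K$. Split the
simple roots into two sets $\Pi_+$ and $\Pi_-$, each consisting of pairwise orthogonal roots. Let
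$P_\pm\supset B$ be the corresponding parabolic subgroups and $L_\pm=P_\pm\cap K$. Then $P_\pm=L_\pm B$.

1) Let $c_\pm$ be the product of the reflections in the roots of $\Pi_\pm$. The longest element of the Weyl group
is $w_0=c_+c_-c_+\cdots$ with $h$ factors~\cite[Ch.\,V, \S\,6, Ex.\,2]{Bou}. Consider the set
\[
      P_+P_-P_+\cdots=(L_+L_-L_+\cdots)\,B\qquad(h\text{ alternating factors}).
\]
It is closed, because $L_\pm$ are compact, and it contains the dense cell $Bw_0B$. Hence it equals $G$. As
$K\cap B=T$, we get $K=L_+L_-L_+\cdots$ with $h$ factors.

2) Let $Z_\pm$ be the connected centre of $L_\pm$. Its Lie algebra is the common kernel of the roots in
$\Pi_\pm$, whence $T=Z_+Z_-$. The group $L_\pm$ is the product of $Z_\pm$ and the commuting rank one subgroups
$K_\gamma$, $\gamma\in\Pi_\pm$. Euler angles provide circles $C_\gamma\subset K_\gamma$ with
$K_\gamma=(T\cap K_\gamma)\,C_\gamma\,(T\cap K_\gamma)$. Then $T_\pm=Z_\pm\prod_{\gamma\in\Pi_\pm}C_\gamma$ is a
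maximal torus, and $L_\pm=TT_\pm T$. Thus
\[
     K=T\,T_+\,T\,T_-\,T\cdots T .
\]
The inner copies of $T$ can be deleted, since $T_\pm TT_\mp=T_\pm Z_\pm Z_\mp T_\mp=T_\pm T_\mp$. For the two outer
copies, use $TT_+=Z_-T_+\subset T_-T_+$ and $T_\pm T\subset T_\pm T_\mp$.
\end{proof}

\begin{thm}\label{thm:h+1}
We have $\ell(K)=h+1$ if $K$ is $SU_2$, $G_2$, $E_8$, $SO_{2^k}$ or $SO_{2^k-1}$ $(k\ge3)$.
\end{thm}
\begin{proof}
Let $\theta$ be an involution of $K$ that inverts a maximal torus $A$, and let $H$ be the identity component of
$K^\theta$. The Cartan decomposition reads $K=HAH$, see~\cite[Ch.\,V, Theorem\,6.7]{He}. Therefore, if $H$ is a
product of $m$ tori, then $\ell(K)\le2m+1$. If each simple factor of a semisimple group is a product of $m$ tori,
then so is the group. By Euler angles, $SU_2$, $SO_3$ and $SO_4$ are products of three tori.

\textbullet\ For $SO_{2^k}$ and $SO_{2^k-1}$, the group $H$ is $SO_{2^{k-1}}\times SO_{2^{k-1}}$ and
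$SO_{2^{k-1}}\times SO_{2^{k-1}-1}$, respectively. Induction gives $\ell(K)\le2^k-1=h+1$ in both cases. (This is
the iterated cosine--sine decomposition.)

\textbullet\ For $G_2$, we have $H=SO_4$. Hence $\ell(K)\le7=h+1$.

\textbullet\ For $E_8$, the Lie algebra of $H$ is $\mathfrak{so}_{16}$. Hence $\ell(K)\le31=h+1$.
\end{proof}

\section{Some complements}\label{sect:compl}

\subsection{The group $SU_3$}
For $n=3$, the density assumption can be removed.

\begin{prop}
We have $\ell(SU_3)=5$.
\end{prop}
\begin{proof}
In view of Theorem~\ref{thm:h+2}, we must show that $U_3=DW_2DW_1DW_0D$ is impossible. Suppose that it holds.

A matrix $W\in U_3$ with two zero entries has an entry of modulus $1$, and then $\dim(D\cap WDW^{-1})\ge2$. If
this happened for some $W_i$, the product would have dimension at most $8$. So each $W_i$ has at most one zero
entry. In particular, $W_0$ and $W_2^{-1}$ each have at least two columns with full support.

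Let $x=W_0e_j$ and $y=W_2^{-1}e_i$ be any such columns. The matrices taking $\BC e_j$ to $\BC e_i$ form infinitely
many double cosets of $D$. Hence the set $W_1Dx\cap Dy\subset\BP$ is infinite. By
Lemma~\ref{lm:codim2}{\sf (i)}, $W_1$ is not dense. After inserting permutation matrices between the mixers, we
may assume that its zero entry is in position $(3,1)$. Then $W_1=RR'$, where $R\in U_2\times U_1$,
$R'\in U_1\times U_2$, and both $2\times2$ blocks are dense.

Thus there are infinitely many unit vectors $p$, up to scalars, with $R'^{-1}p\in Dx$ and $Rp\in Dy$. They satisfy
$|p_1|=|x_1|$ and $|p_3|=|y_3|$, which also fixes $|p_2|$. If $p_2\ne0$, then each of $p_1/p_2$ and $p_3/p_2$ can
take at most two values. Therefore $p_2=0$, that is,
\[
      |x_1|^2+|y_3|^2=1 .
\]
This holds for all admissible $x$ and $y$, so each summand is independent of the column chosen. There are at least
two choices, and rows are unit vectors. Hence each summand is at most $1/2$, and so both equal $1/2$.

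It follows that the first row of $W_0$ and the third row of $W_2^{-1}$ each have exactly one zero entry. Multiplying
the whole product by permutation matrices, we can make the supports of these rows $\{1,2\}$ and $\{2,3\}$. Then the
$(3,1)$ entry of $W_2^{-1}dW_0^{-1}$ is non-zero for every $d\in D$. Hence $W_2^{-1}dW_0^{-1}\notin DW_1D$, and the
product does not contain the identity matrix.
\end{proof}

\subsection{Tori in general position}
The factorisations of Theorem~\ref{thm:h+1} require a special choice of tori. Indeed, fix
$w_1,\dots,w_{h-1}\in K$. The set $Tw_1T\cdots w_hT$ contains $1$ only if
$w_h^{-1}\in Tw_1T\cdots w_{h-1}T$, and the latter set has dimension at most $hr<\dim K$. Thus, for every $K$,
almost no $(h+1)$-tuple of maximal tori has product $K$. This simple count says nothing about a prescribed tuple,
such as the one given by the Fourier matrix.

\subsection{Remaining questions}
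For $n\ge4$, Theorems~\ref{thm:main} and~\ref{thm:h+2} show that $\ell(SU_n)\in\{n+1,n+2\}$, and that the smaller
value would require a mixer with a zero entry. We do not know which value is correct. For the Fourier matrix and
even $n\ge4$, the least admissible number of diagonal factors lies between $n+2$ and $2n+5$, by
Corollary~\ref{cor:fourier} and~\cite{GQ}. Its exact value is not determined here.

\end{document}
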